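\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rt}{\tfrac{\sqrt3}{2}}
\newcommand{\ttwo}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\tthree}[9]{\left(\begin{smallmatrix}#1&#2&#3\\#4&#5&#6\\#7&#8&#9\end{smallmatrix}\right)}

\begin{document}

\title{A short proof of the nonexistence of automorphic eigenfunctions of
exponential growth on $SL(3,\Z)\backslash SL(3,\R)/SO(3,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller and Trinh proved that an exponentially bounded eigenfunction on
$SL(3,\Z)\backslash SL(3,\R)/SO(3,\R)$, with eigenvalues in general position,
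has no non-decaying Whittaker functions in its Fourier expansion. We give a
short proof that uses no special functions and works for all eigenvalues. It
rests on a positivity property of an ordinary differential equation satisfied
by the Fourier coefficients.

A small additional argument shows that the eigenfunction itself has moderate
growth. This is the Miatello-Wallach conjecture for exponentially bounded
functions on this quotient.
\end{abstract}

\section{Introduction}\label{sec:intro}

An automorphic eigenfunction on the upper half plane can be exponentially large
at the cusp, as the modular invariant $j(\tau)=e^{-2\pi i\tau}+744+\cdots$
shows. Each nonconstant Fourier coefficient solves a second order equation
having a growing solution and a decaying one, and modularity excludes neither.
Miatello and Wallach \cite{MW} conjectured that for irreducible lattices of
higher rank, by contrast, moderate growth is automatic. Their conjecture extends
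the G\"otzky-K\"ocher principle for holomorphic forms \cite{Gotzky,Koecher}, and
remains open in general (see \cite[\S7.3]{GK}).

This paper concerns the work of Miller and Trinh \cite{MT} on $G=SL(3,\R)$ and
$\Gamma=SL(3,\Z)$. Let $K=SO(3,\R)$, and let $N$ be the group of matrices
$n(x,y,z)=\tthree1xz01y001$. For $y_1,y_2>0$ let $a_{y_1,y_2}\in G$ be the
positive diagonal matrix $\operatorname{diag}(a_1,a_2,a_3)$ with $a_1/a_2=y_1$
and $a_2/a_3=y_2$. We consider functions $F$ on $\Gamma\backslash G/K$
satisfying
\begin{equation}\label{expbound}
 |F(n\,a_{y_1,y_2})| \ \le \ C\,e^{\kappa(y_1+y_2)}\,,
 \qquad n\in N,\ \ y_1,y_2\ge\rt\,,
\end{equation}
for some $C,\kappa>0$. A function has \emph{moderate growth} if it is
$O((y_1y_2)^p)$ in the same range, for some $p$. The Fourier coefficients of $F$
are
\begin{equation}\label{Wdef}
 W_{k,\ell}(g) \ = \ \int_{[0,1]^3}F(n(x,y,z)\,g)\,
 e^{-2\pi i(kx+\ell y)}\,dx\,dy\,dz\,,\qquad k,\ell\in\Z\,,
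\end{equation}
which are denoted $P^{k,0,\ell}F$ in \cite{MT}.

\begin{thm}\label{thm:main}
Let $F\in C^\infty(\Gamma\backslash G/K)$ be an eigenfunction of all
bi-invariant differential operators on $G$, and assume (\ref{expbound}). Then
every $W_{k,\ell}$ has moderate growth. In fact, for each $k$ and $\ell$ there
are $p,c_0>0$ such that
\begin{equation}\label{mainbound}
 |W_{k,\ell}(n\,a_{y_1,y_2})| \ \ll \ (y_1y_2)^p\,e^{-c_0(|k|y_1+|\ell|y_2)}\,,
 \qquad n\in N,\ \ y_1,y_2\ge\rt\,.
\end{equation}
Thus no non-decaying Whittaker function occurs in the Fourier expansion of $F$.
\end{thm}

This is the main theorem of \cite{MT} (Theorem~1.9 there), without their
assumption that the Satake parameter satisfies $\lambda_i-\lambda_j\notin2\Z$
for $i\neq j$. Their proof expands the coefficients in bases of special
functions and invokes the asymptotics of To and Templier for the six
nondegenerate Whittaker functions. It then uses upper and lower bounds for the
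decaying one to control the tail of a Fourier series, and shows that the
remaining terms cannot cancel.

We need none of these steps. When $y_1$ is small, reduction theory for
$SL(2,\Z)$ lowers the growth rate of $F$ in $y_2$ from $\kappa$ to
$2\kappa\sqrt{y_1}$. This is too slow for a coefficient with $\ell\ne0$ to grow,
and so it decays. Next, for each fixed $y_1$ the coefficient solves an ordinary
differential equation in $u=2\pi|\ell|y_2$, whose operator is
\[
 \Big(1-\frac{d^2}{du^2}\Big)^3 \ + \ \Big(\frac{2\pi ky_1}{u}\Big)^2
\]
up to small terms not involving $y_1$. This operator is positive, so its inverse
is bounded uniformly in $y_1$ and depends analytically on $y_1$. The information
at small $y_1$ therefore extends to all $y_1$. The outside results we use are
the formulas for the invariant differential operators, the analyticity of
solutions to elliptic equations, and the Lax-Milgram lemma.

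The idea of playing the subgroup $SL(2,\Z)\subset\Gamma$ against the exponential
bound is due to Miller and Trinh \cite[\S6]{MT}, and is in the spirit of
\cite{Gotzky,Koecher,MW}. We apply it to $F$ itself instead of to a Fourier
series. Deducing exponential decay of Fourier coefficients from analyticity is
also a known device; see \cite{KS,KO} for sharper forms of it.

Miller and Trinh left open whether $F$ could grow exponentially even though all
of its Whittaker functions decay. Our estimates are uniform enough to exclude
this.

\begin{thm}\label{thm:moderate}
Under the hypotheses of Theorem~\ref{thm:main}, $F$ has moderate growth.
\end{thm}

Section~\ref{sec:fourier} contains the reduction theory,
Section~\ref{sec:Whittaker} the differential equation, and
Section~\ref{sec:estimates} the estimates. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proofmain}. The last section, which is not needed for
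Theorem~\ref{thm:main}, proves Theorem~\ref{thm:moderate}. We do not address the
conjecture in the absence of (\ref{expbound}).

\section{Fourier coefficients on $\Gamma\backslash G/K$}\label{sec:fourier}

From now on $F$ is as in Theorem~\ref{thm:main}, and all constants may depend on
it. Each $W_{k,\ell}$ is an eigenfunction on $G/K$ with the same eigenvalues as
$F$, and satisfies
\begin{equation}\label{translaw}
 W_{k,\ell}(n(x,y,z)\,g) \ = \ e^{2\pi i(kx+\ell y)}\,W_{k,\ell}(g)\,.
\end{equation}
We abbreviate $W_{k,\ell}(a_{y_1,y_2})$ to $W_{k,\ell}(y_1,y_2)$.

Let $w=\tthree0010{-1}0100$. The automorphism $g\mapsto w(g^t)^{-1}w^{-1}$
preserves $\Gamma$ and $K$, and sends $n(x,y,z)\,a_{y_1,y_2}$ to
$n(y,x,xy-z)\,a_{y_2,y_1}$. Composing $F$ with it gives another function
satisfying our hypotheses. Hence any statement we prove remains true after
interchanging $(k,y_1)$ with $(\ell,y_2)$. We call this the \emph{contragredient
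symmetry}.

Embed $SL(2,\Z)$ in the upper left corner of $\Gamma$. If $\gamma=\ttwo abcd$,
$g=n(x,y,z)\,a_{y_1,y_2}$, and $\tau=x+iy_1$, then
\begin{equation}\label{sl2}
 \gamma g \ \in \ N\,a_{y_1/\delta^2,\;y_2\delta}\,K\,,
 \qquad \delta=|c\tau+d|\,.
\end{equation}
Indeed, $\operatorname{Im}\gamma\tau=y_1/\delta^2$, while $\gamma$ does not
change $y_1y_2^2=a_3^{-3}$.

\begin{lem}\label{lem:slow}
If $y_1<\rt$ and $y_1y_2\ge1$, then for all $n\in N$
\[
 |F(n\,a_{y_1,y_2})| \ \le \
 C\exp\big(\kappa\,(y_1^{-1}+2\sqrt{y_1}\,y_2)\big)\,.
\]
\end{lem}

\begin{proof}
Choose $\gamma$ in (\ref{sl2}) with $y_1/\delta^2\ge\rt$. Then $c\neq0$, so
$y_1\le\delta\le2\sqrt{y_1}$. It follows that $\rt\le y_1/\delta^2\le y_1^{-1}$
and $1\le y_2\delta\le2\sqrt{y_1}\,y_2$. Now apply (\ref{expbound}) at
$\gamma g$.
\end{proof}

\section{Differential equations for spherical Whittaker functions}
\label{sec:Whittaker}

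Given $k,\ell\in\Z$, put
\[
 f=\frac{W_{k,\ell}(y_1,y_2)}{y_1y_2}\,,\qquad
 D_i=y_i\frac{\partial}{\partial y_i}\,,\qquad
 Y_1=2\pi|k|y_1\,,\qquad Y_2=2\pi|\ell|y_2\,.
\]
The quadratic and cubic invariant operators on $G/K$ are written out in
\cite[Ch.~II]{Bump} and \cite[\S6.1]{Goldfeld}. Applied to a function obeying
(\ref{translaw}), they give the familiar Toda equations\footnote{With
$\partial_i=\partial/\partial y_i$, the two operators act on
$W_{k,\ell}(y_1,y_2)$ as
$y_1^2\partial_1^2-y_1y_2\partial_1\partial_2+y_2^2\partial_2^2-Y_1^2-Y_2^2$
and, up to sign, as
$y_1^2y_2\partial_1^2\partial_2-y_1y_2^2\partial_1\partial_2^2
-y_1^2\partial_1^2+y_2^2\partial_2^2-Y_1^2(y_2\partial_2-1)
+Y_2^2(y_1\partial_1-1)$. Passing to $f$ replaces $y_i\partial_i$ by $D_i+1$.}
\begin{align}
 (D_1^2-D_1D_2+D_2^2-Y_1^2-Y_2^2)\,f \ &= \ \mu f\,,\label{toda2}\\
 (D_1^2D_2-D_1D_2^2-Y_1^2D_2+Y_2^2D_1)\,f \ &= \ \nu f\,,\label{toda3}
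\end{align}
where $\mu,\nu\in\C$ depend only on the eigenvalues of $F$. These hold also when
$k$ or $\ell$ is zero. Applying $D_2$ to (\ref{toda2}) and subtracting
(\ref{toda3}), we obtain
\begin{equation}\label{third}
 (D_2^3-\mu D_2+\nu)\,f \ = \ Y_2^2\,(D_1+D_2+2)\,f\,.
\end{equation}
For $\ell=0$ this is already an ordinary differential equation in $y_2$. For
$\ell\ne0$ it allows us to eliminate $D_1$.

\begin{lem}\label{lem:ode}
Suppose $\ell\neq0$, and write $u=Y_2$ and $\partial=\partial/\partial u$. Then
\begin{equation}\label{ode}
 Lf+(Y_1/u)^2f \ = \ 0\,,\qquad\text{where}\quad
 L \ = \ (1-\partial^2)^3+\sum_{j=0}^5b_j(u)\,\partial^j\,.
\end{equation}
Here the $b_j$ are polynomials in $u^{-1}$ without constant term, which depend
only on $\mu$ and $\nu$.
\end{lem}

\begin{proof}
Since $D_2=u\partial$, equation (\ref{third}) says that $D_1f=Af$, where
\[
 A \ = \ u(\partial^3-\partial)+3\partial^2-2+(1-\mu)u^{-1}\partial+\nu u^{-2}\,.
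\]
As $A$ commutes with $D_1$, we also have $D_1^2f=A^2f$. Thus (\ref{toda2})
becomes
\[
 u^{-2}\,(A^2-D_2A+D_2^2-u^2-\mu)\,f \ = \ (Y_1/u)^2f\,.
\]
Let $-L$ be the operator on the left. It has order six and leading coefficient
$1$, and its coefficients are polynomials in $u^{-1}$. Their constant terms
contribute
\[
 (\partial^3-\partial)^2-\partial(\partial^3-\partial)+\partial^2-1
 \ = \ -(1-\partial^2)^3\,.\qedhere
\]
\end{proof}

\section{Estimates on Whittaker functions}\label{sec:estimates}

For a function $\phi$ on $G/K$, set
\[
 \phi^*(y_1,y_2) \ = \ \sup\big\{\,|\phi(n\,a_{t_1y_1,\,t_2y_2})| \ : \
 n\in N,\ \ \tfrac12\le t_1,t_2\le2\,\big\}\,.
\]
Let $B\subset G$ be the preimage of a small open ball about the base point of
$G/K$. It is $K$-invariant on both sides, and we take it small enough that
$\sup_{gB}|\phi|\le\phi^*(y_1,y_2)$ whenever $g\in Na_{y_1,y_2}K$.

The Laplacian is elliptic with analytic coefficients. Hence any $\phi$ with the
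same Laplace eigenvalue as $F$ is real analytic \cite[Theorem~7.5.1]{Hormander},
and satisfies the usual Cauchy estimates
\begin{equation}\label{cauchy}
 \Big|\frac{d^j}{dt^j}\phi(g\,e^{tX})\Big|_{t=0} \ \le \
 C_0^{\,j+1}\,j!\;\sup_{gB}|\phi|\,,\qquad j\ge0\,,
\end{equation}
for all $X\in\mathfrak{sl}(3,\R)$ of operator norm at most $1$. The constant
$C_0$ is independent of $\phi$, $g$, $X$, and $j$.\footnote{By left invariance
we may take $g=e$. The bounded eigenfunctions on $B/K$ form a Banach space. By
analyticity it is the union, over $m\ge1$, of the closed, convex, symmetric sets
on which the left side of (\ref{cauchy}) is at most $m^{j+1}j!$ for all $j$ and
$X$. By Baire's theorem, one of these sets contains a ball about $0$.}

Suppose that $\phi(ge^{tX})=e^{2\pi i\xi t}\phi(g)$ for some real $\xi$.
Dividing (\ref{cauchy}) by $(2C_0)^jj!$ and summing over $j$ gives
\begin{equation}\label{freq}
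 |\phi(g)| \ \le \ 2C_0\,e^{-2c_0|\xi|}\,\sup_{gB}|\phi|\,,
 \qquad c_0=\frac{\pi}{2C_0}\,.
\end{equation}
Take $\phi=W_{k,\ell}$ and $g=a_{y_1,y_2}$. By (\ref{translaw}), the elementary
matrices $X=E_{12}$ and $X=E_{23}$ have $\xi=ky_1$ and $\xi=\ell y_2$,
respectively. Using these in (\ref{freq}), and
$X=\operatorname{diag}(\frac13,\frac13,-\frac23)$ in (\ref{cauchy}), we find
that at every point $(y_1,y_2)$
\begin{align}
 |W_{k,\ell}| \ &\le \ 2C_0\,e^{-c_0(|k|y_1+|\ell|y_2)}\,W_{k,\ell}^*\,,
 \label{small}\\
 |D_2^jW_{k,\ell}| \ &\le \ C_0^{\,j+1}\,j!\;W_{k,\ell}^*\,.\label{deriv}
\end{align}

\begin{lem}\label{lem:decay}
Let $\ell\ne0$. For each sufficiently small $y_1$, the function
$W_{k,\ell}(y_1,y_2)$ and all its $y_2$-derivatives decay exponentially as
$y_2\to\infty$.
\end{lem}

\begin{proof}
Apply (\ref{deriv}), then (\ref{small}), then (\ref{Wdef}). This bounds
$|D_2^jW_{k,\ell}(y_1,y_2)|$ by a constant times $e^{-c_0y_2/2}$ times the
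supremum of $|F(n\,a_{t_1y_1,t_2y_2})|$ over $n\in N$ and
$\frac14\le t_1,t_2\le4$. For fixed $y_1<\frac18$ and large $y_2$, this supremum
is $O(e^{16\kappa\sqrt{y_1}\,y_2})$ by Lemma~\ref{lem:slow}. So it is enough to
require in addition that $16\kappa\sqrt{y_1}<c_0/2$.
\end{proof}

We can now prove the main estimate. It says that a Fourier coefficient is
controlled by its values for $y_2$ in a fixed compact set.

\begin{prop}\label{prop:key}
Fix $\ell\in\Z$ and $\eta>0$. There are $p>0$ and a compact interval
$I\subset(0,\infty)$ such that
\begin{equation}\label{key}
 |W_{k,\ell}(y_1,y_2)| \ \ll \ y_2^p\;\sup_{t\in I}W_{k,\ell}^*(y_1,t)\,,
\end{equation}
uniformly in $k\in\Z$, $y_1>0$, and $y_2\ge\eta$.
\end{prop}

\begin{proof}
We may assume $y_2$ is large, since any compact range of $y_2$ can be included
in $I$. If $\ell=0$, then (\ref{third}) is an equation in $\log y_2$ with
constant coefficients that do not depend on $k$ or $y_1$. Hence
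$|f(y_1,y_2)|\ll y_2^{q}\max_{j\le2}|D_2^jf(y_1,1)|$ for some $q>0$, and
(\ref{key}) follows from (\ref{deriv}).

Now let $\ell\neq0$, and regard $f$ as a function of $y_1$ and $u$. For $U\ge1$,
let $H$ be the Sobolev space obtained by completing $C_c^\infty(U,\infty)$ in
the norm
\[
 \|v\|^2 \ = \ \int_U^\infty\bar v\,(1-\partial^2)^3v\,du \ = \
 \int_U^\infty\big(|v|^2+3|v'|^2+3|v''|^2+|v'''|^2\big)\,du\,.
\]
This norm dominates both the $L^2$ norm and the supremum norm. The $b_j$ in
(\ref{ode}) and their derivatives are $O(1/U)$ on $[U,\infty)$. Integrating by
parts at most twice, we can therefore fix $U$ so large that
\[
 \Big|\sum_{j\le5}\int_U^\infty b_j\,v_1^{(j)}\,\bar v_2\,du\Big| \ \le \
 \tfrac12\,\|v_1\|\,\|v_2\|\,,\qquad v_1,v_2\in C_c^\infty(U,\infty)\,.
\]
Then $T(y_1)=L+(2\pi ky_1/u)^2$ is a bounded operator from $H$ to its antidual
$H^*$. Because $(2\pi ky_1/u)^2\ge0$, it satisfies
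\[
 \operatorname{Re}\,\langle T(y_1)v,v\rangle \ \ge \ \tfrac12\|v\|^2
 \qquad\text{for all $k$ and $y_1$.}
\]
By the Lax-Milgram lemma \cite{LM}, any bounded operator $H\to H^*$ with this
property has an inverse of norm at most $2$.

Fix a smooth function $\chi(u)$ that vanishes for $u\le U+\frac12$ and equals
$1$ for $u\ge U+1$. By (\ref{ode}), applying the differential operator $T(y_1)$
to $\chi f(y_1,\cdot)$ gives
\[
 h(y_1) \ := \ L(\chi f)-\chi\,Lf\,.
\]
This function of $u$ is supported in $[U,U+1]$. It is a linear combination of
$f,\partial f,\dots,\partial^5f$, with smooth coefficients independent of $k$
and $y_1$. We claim that
\begin{equation}\label{identity}
 \chi f(y_1,\cdot) \ = \ T(y_1)^{-1}h(y_1)\qquad\text{for all }y_1>0\,.
\end{equation}
For small $y_1$ this holds because $\chi f(y_1,\cdot)$ lies in $H$, by
Lemma~\ref{lem:decay}. But for fixed $u$, both sides of (\ref{identity}) are
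real analytic in $y_1>0$. On the left this is the analyticity of $f$. On the
right, $T(y_1)$ is polynomial in $y_1$ and always invertible, $h$ is analytic
with values in $L^2[U,U+1]\subset H^*$, and evaluation at $u$ is continuous on
$H$. This proves the claim.

For $u\ge U+1$ we conclude from (\ref{identity}) that
\[
 |f(y_1,u)| \ \le \ 2\,\|h(y_1)\|_{L^2} \ \ll \
 \max_{j\le5}\ \max_{U\le u'\le U+1}|\partial^jf(y_1,u')|\,,
\]
uniformly in $k$ and $y_1$. Multiplying by $y_1y_2$ and using (\ref{deriv})
gives (\ref{key}), with $p=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Fix $k$, $\ell$, and $\eta>0$. By the contragredient symmetry,
Proposition~\ref{prop:key} also holds with the two variables interchanged. In
that form it shows that $W_{k,\ell}(y_1,y_2)$ grows at most polynomially in
$y_1\ge\eta/2$, uniformly for $y_2$ in any compact subset of $(0,\infty)$. The
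supremum in (\ref{key}) is therefore bounded by a constant times a power of
$y_1$. After increasing $p$, we get
\begin{equation}\label{poly}
 |W_{k,\ell}(y_1,y_2)| \ \ll \ (y_1y_2)^p\,,\qquad y_1,y_2\ge\eta\,.
\end{equation}
In view of (\ref{translaw}), this is moderate growth. Inserting (\ref{poly})
with $\eta=\frac{\sqrt3}4$ into (\ref{small}) gives (\ref{mainbound}). \qed

\section{Proof of Theorem~\ref{thm:moderate}}\label{sec:proofmoderate}

We first note that for every $\eta>0$ there is a $\kappa'>0$ with
\begin{equation}\label{Fstar}
 F^*(y_1,y_2) \ \ll \ e^{\kappa'(y_1+y_2)}\,,\qquad y_1,y_2\ge\eta\,.
\end{equation}
Indeed, let $g\in Na_{y_1,y_2}K$ with $y_1,y_2\ge\eta/2$. The shortest nonzero
vectors of the lattice $\Z^3g$ and of its dual have lengths comparable to $a_3$
and $a_1^{-1}$, respectively. These lengths depend only on $\Gamma g$. So moving
$g$ by $\Gamma$ into the Siegel set $y_1,y_2\ge\rt$ changes $y_1$ and $y_2$ by
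bounded factors, and (\ref{expbound}) applies.

Next we show that for fixed $\ell$ and $\eta$,
\begin{equation}\label{ksum}
 \sum_{k\in\Z}|W_{k,\ell}(y_1,y_2)|\quad
 \text{grows at most polynomially for }y_1,y_2\ge\eta\,.
\end{equation}
Since (\ref{key}) is uniform in $k$, it suffices to bound
$\sum_k\sup_{t\in I}W^*_{k,\ell}(y_1,t)$. By (\ref{small}) and (\ref{Fstar}),
the $k$-th term is $O(e^{(\kappa''-c_0|k|/2)y_1})$, with $\kappa''$ and the
implied constant independent of $k$. The terms with $|k|\ge4\kappa''/c_0$ thus
have a bounded sum. The finitely many others are covered by (\ref{poly}).

Now let $g=n(x,y,z)\,a_{y_1,y_2}$ and $\tau=x+iy_1$. By periodicity and the
contragredient symmetry, we need only bound $F(g)$ for $|x|\le\frac12$ and
$y_2\ge y_1\ge\rt$. In this range
\begin{equation}\label{lattice}
 |m_1\tau+m_2| \ \gg \ |m_1|+|m_2|\,,\qquad m=(m_1,m_2)\in\Z^2\,.
\end{equation}
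Expand $F$ in the Fourier series $\sum_{m\in\Z^2}F_m$, where
\[
 F_m(g) \ = \ \int_{[0,1]^2}F(n(0,s,t)\,g)\,e^{-2\pi i(m_1t+m_2s)}\,ds\,dt\,.
\]
Write $m=\ell\,(c,d)$, where $\ell\ge0$ and $(c,d)$ is the bottom row of some
$\gamma\in SL(2,\Z)$; for $m=0$ take $\gamma$ to be the identity. A change of
variables, followed by a Fourier expansion in $x$, gives the standard identities
\begin{equation}\label{unfold}
 F_m(g) \ = \ F_{(0,\ell)}(\gamma g) \ = \ \sum_{k\in\Z}W_{k,\ell}(\gamma g)\,.
\end{equation}

Apply (\ref{freq}) to $\phi=F_{(0,\ell)}$ and $X=E_{23}$, at the upper
triangular representative of $\gamma gK$ given by (\ref{sl2}). There
$\xi=\ell y_2\delta=y_2|m_1\tau+m_2|$. Moreover,
$\sup_{\gamma gB}|F_{(0,\ell)}|=\sup_{gB}|F_m|\le F^*(y_1,y_2)$. Since
$y_1\le y_2$, the bound (\ref{Fstar}) yields
\[
 |F_m(g)| \ \ll \ \exp\big(2y_2\,(\kappa'-c_0|m_1\tau+m_2|)\big)\,,
\]
uniformly in $m$. Put $R=1+2\kappa'/c_0$. The terms with $|m_1\tau+m_2|\ge R$
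are $O(e^{-c_0y_2|m_1\tau+m_2|})$, so their sum is bounded, by (\ref{lattice}).

The remaining $m$ lie in a finite set independent of $g$, again by
(\ref{lattice}), and for them $\rt\le\delta\le R$. The coordinates
$y_1/\delta^2$ and $y_2\delta$ of $\gamma g$ are thus comparable to $y_1$ and
$y_2$. By (\ref{unfold}) and (\ref{ksum}), each of these terms is bounded by a
constant times a power of $y_1y_2$. Hence so is $F(g)$. \qed

\end{document}
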